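# Modular units modulo Atkin–Lehner eigenunits at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** For squarefree $N$, Raghava determined the quotient of the group of modular units on $X_0(N)$ by the constants and the Atkin–Lehner eigenunits. We remove the squarefree hypothesis. For the units defined over $\mathbb Q$ we give all invariant factors at every level. For the full unit group over $\mathbb C$ we give the exact exponent at every level. We also give all its invariant factors for a class of levels containing every $N$ with $16\nmid N$ in which at most one odd prime divisor has even exponent.

## 1. Introduction

Let $N>1$ have $k$ prime divisors, and let $W\cong(\mathbb Z/2)^k$ be the Atkin–Lehner group, with generators $w_p$ for $p\mid N$. Let $U_N$ be the group of modular units on $X_0(N)_{\mathbb C}$ modulo constants. Let $U_N^{\mathbb Q}$ be the subgroup of units defined over $\mathbb Q$, or equivalently with Galois-invariant divisor.

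For a lattice $L$ with an action of $W$, let $L^\chi$ be the sublattice on which $W$ acts by the character $\chi$. Put
$$L^\circ=\bigoplus_\chi L^\chi,\qquad Q(L)=L/L^\circ,\qquad Q_N=Q(U_N),\qquad Q_N^{\mathbb Q}=Q(U_N^{\mathbb Q}).$$
Thus $Q_N$ is the quotient by the *eigenunits*, the units that every Atkin–Lehner involution preserves up to a constant and inversion. It is killed by $2^k$. Since $U_N^{\mathbb Q}$ is saturated in $U_N$, we have $Q_N^{\mathbb Q}\subseteq Q_N$, with equality when all cusps are rational.

**Notation.** Write $N=2^nN_1$ with $N_1$ odd.

- $O$ and $P$ are the sets of primes dividing $N_1$ with odd and even exponent, respectively, and $r=|O|$.
- $M$ is the product of all primes, including $2$, with odd exponent in $N$. It has $s$ prime factors.
- For $G=\bigoplus_{j\ge1}(\mathbb Z/2^j)^{m_j}$, put $[G]=\sum m_jt^j$.
- $F\approx F'$ means that two Laurent polynomials have the same coefficient of $t^j$ for all $j\ge1$.

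Finally put
$$\Pi_a=\lfloor a/2\rfloor+1+\lceil a/2\rceil t,\qquad \Sigma_s=-t^s+s(t^{s-2}-t^{s-1}).$$

### Previous results

**Theorem (Raghava [R, Theorem 1.1]).** *Let $M$ be squarefree with $s$ prime factors. Put $\kappa_2=1$ if $2\mid M$, and $\kappa_4=1$ if a prime $\equiv3\pmod 4$ divides $M$, with value $0$ otherwise. Then*
$$[Q_M]\approx(1+t)^s+\Sigma_s+\kappa_4(t^{s-3}-t^{s-2})+\kappa_2(t^{s-4}-t^{s-2}),$$
*with two exceptions. For $p\equiv1,3,5,7\pmod 8$ one has $[Q_{2p}]=0,2t,2t,t$ respectively. For even $M$ with $s=3$ one has $[Q_M]=5t$.*

In particular the exponent is $2^{s-2}$ for $s\ge3$. We set $Q_1=0$.

At general level, Guo, Yang, Yoo and Yu [GYYY] expressed every unit through Siegel functions. Modularity criteria under restrictions on $N$ are in [WY, GYYY, YY]. Yoo [Y] computed the rational cuspidal divisor class group, and [NNWZZ] identifies it with $J_0(N)(\mathbb Q)_{\rm tors}$. To our knowledge, $Q_N$ and $Q_N^{\mathbb Q}$ have not been determined beyond squarefree level.

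### New results

If $4\nmid N$, put
$$\Delta_N=[Q_M]-(1+t)^s+|P|(t^s-t^{s+1})+\kappa(t^{s-1}-t^s).$$
Here $\kappa=1$ if $r\ge1$, every prime of $O$ is $1\bmod4$, and some prime of $P$ is $3\bmod4$. Otherwise $\kappa=0$.

If $4\mid N$, put
$$\Delta_N=\Sigma_s+(|P|+\iota)(t^s-t^{s+1})+\kappa'(1+t)\bigl(t^{\max(r-3,0)}-t^r\bigr).$$
Here $\iota=1$ if $n\ge4$ is even, and $\iota=0$ otherwise. Also $\kappa'=0$ if $O$ consists of a single prime $\equiv\pm3\pmod8$, and $\kappa'=1$ otherwise.

**Theorem A.** *For every $N>1$,*
$$[Q_N^{\mathbb Q}]\approx\prod_{p^a\|N}\Pi_a+\Delta_N .$$

Over $\mathbb C$ the units need not be eta quotients, and the answer involves the multiplicative orders of the primes of $N$ modulo one another. For $q^a\|N_1$, let $G_q\subseteq(\mathbb Z/q^{\lfloor a/2\rfloor})^\times$ be generated by the $p^2$ with $p\in P\setminus\{q\}$. Consider the condition
$$16\nmid N,\quad\text{and either }|P|\le1\text{ or every }G_q\text{ has odd order}.\tag{$*$}$$
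The second alternative holds, for example, if every odd prime whose square divides $N$ is $3\bmod 4$.

For $T\subseteq P$, let $N_T$ be the largest divisor of $N_1$ prime to all $p\in T$. Put
$$\nu_T=\sum_{d\mid N_T}\bigl[(\mathbb Z/\gcd(d,N_T/d))^\times:\langle p^2:p\in T\rangle\bigr],$$
$$\Phi_N=\Pi_n\sum_{T\subseteq P}\nu_T\,(1-t)^{|T|}\Bigl(\frac{1+t}2\Bigr)^{r+|P|-|T|}.$$
Let $c,c_3,c_5$ count the primes of $P$ that are $1\bmod4$, $3\bmod8$, $5\bmod8$, respectively. Put
$$\Theta_N=c\,t^{s-1}(1-t)^2+\begin{cases}0&r\ge1,\\ c_3t&r=0,\ n=0,\\ c_3t^2+2c_5t&r=0,\ n=1,\\ (c_3+c_5)t^2&r=0,\ n\ge2.\end{cases}$$

**Theorem B.** *If $N$ satisfies $(*)$, then $[Q_N]\approx\Phi_N+\Delta_N+\Theta_N$.*

**Theorem C.** *Let $N$ be any non-squarefree level. The exponent of $Q_N$ is $2^k$, except in the following cases, where it is $2^{k-1}$:*

1. *$N=4m$ or $8m$, where $m>1$ is odd and squarefree and is not a prime $\equiv\pm3\pmod8$;*
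2. *$N=9m$, where $m>2$ is squarefree and prime to $3$.*

So the exponent $2^{k-2}$ occurs only at squarefree level. At a non-squarefree level the eigenunits never generate all units. When $(*)$ fails, we determine the exponent of $Q_N$ and the subgroup $Q_N^{\mathbb Q}$, but not all invariant factors of $Q_N$.

| $N$ | 9 | 12 | 18 | 25 | 36 | 441 |
|---|---|---|---|---|---|---|
| $[Q_N^{\mathbb Q}]$ | $0$ | $2t+t^2$ | $3t$ | $0$ | $3t+t^2$ | $2t+t^2$ |
| $[Q_N]$ | $t$ | $2t+t^2$ | $4t+t^2$ | $2t$ | $4t+2t^2$ | $13t+5t^2$ |

The first four levels have genus zero, so those columns can be checked directly from the action of $W$ on the cusps.

The proofs split the unit lattice, 2-adically, into a small model and a complement on which modularity imposes no condition. Sections 2–4 treat the model and prove Theorem A. Section 5 obtains the splitting for all units from the Siegel distribution.

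## 2. Lattices

From now on all lattices, including the unit groups, are tensored with $\mathbb Z_2$ and written additively. This does not change $Q(L)$.

Put $S(L)=\sum t^j$, summed over the elementary divisors $2^j$ of $L^\circ\subseteq L$, including those equal to $1$. Then $S(L)\approx[Q(L)]$. The polynomial $S$ is additive on direct sums. It is multiplicative on tensor products whose factors are acted on by disjoint sets of the $w_p$.

**Lemma 1.**

*(a) Suppose $2^mL\subseteq L^\circ$. Let $\lambda:L\to\mathbb Z_2^j$ be a linear surjection with $\lambda(L^\circ)\subseteq2^m\mathbb Z_2^j$. If $0\le i\le m$ and $L'=\lambda^{-1}(2^i\mathbb Z_2^j)$ is $W$-stable, then $S(L')=S(L)+j(t^{m-i}-t^m)$.*

*(b) Let $K\subseteq L\oplus Y$ be $W$-stable and put $K_0=K\cap L$. Let $\beta:Y\to L$ be linear, not necessarily equivariant. Suppose $y-\beta(y)\in K$ for all $y$, and $\beta(Y^\circ)\subseteq K_0^\circ$. Then $S(K)=S(K_0)+S(Y)$.*

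*Proof.* (a) We have $L'^\circ=L^\circ$, and the surjection $Q(L)\to(\mathbb Z/2^m)^j$ of $\mathbb Z/2^m$-modules splits.

(b) The hypotheses give $Y^\circ\subseteq K$, hence $K^\circ=K_0^\circ\oplus Y^\circ$. The isomorphism $K\to K_0\oplus Y$ given by $x+y\mapsto(x+\beta(y),y)$ carries $K^\circ$ onto $K_0^\circ\oplus Y^\circ$. ∎

Let $R$ be the group ring over $\mathbb Z_2$ of the group generated by $j$ of the $w_p$. Write $R_p,R_O,R_M$ when the primes are $p$, those of $O$, or those of $M$. Let $\epsilon$ be the augmentation, $I$ its kernel, and $\mathfrak m=(2,I)$. Since $(w-1)^2=-2(w-1)$, we have $I\mathfrak m=I^2$.

The vectors $v_\chi=\sum_w\chi(w)w$ form a basis of $R^\circ$, their sum is $2^j$, and $S(R)=(1+t)^j$. Let $\partial_p(x)$ be the sum of the coefficients in $x$ of the group elements involving $w_p$. We shall use
$$S(\mathfrak m)\approx S(R)+t^{j-1}-t^j,\qquad S(I^2)\approx S(R)+\Sigma_j.\tag{1}$$

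For $j\le1$ these are immediate. For $j\ge2$ the first is Lemma 1(a) for $\epsilon$. The split surjection $Q(R)\to\mathbb Z/2^j$ induced by $\epsilon$ has kernel $Q(I)$, so $S(I)=S(R)-t^j$. The ideal $I^2$ consists of the $x\in I$ with all $\partial_p(x)$ even. The forms $\partial_p$ are jointly surjective on $I$ and divisible by $2^{j-1}$ on $I^\circ$. Lemma 1(a) gives the second formula. This last computation is essentially that of [R, §3].

## 3. The model lattices and Theorem A

Let $E_N$ be the free module on the $\eta(d\tau)$ with $d\mid N$. It is the tensor product of the modules $E_{p^a}$ for $p^a\|N$, where $E_{p^a}$ has basis $e_0,\dots,e_a$ and $w_pe_i=e_{a-i}$. Thus $S(E_{p^a})=\Pi_a$.

The rational units are the eta quotients satisfying the Newman–Ligozat conditions [Y, Proposition 3.5 and Theorem 3.6]. Over $\mathbb Z_2$, this says that $U_N^{\mathbb Q}$ consists of the $(x_d)\in E_N$ with
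$$\sum x_d=0,\qquad\sum \operatorname{ord}_p(d)\,x_d\equiv0\ (2)\ \text{ for }p\mid N,\qquad\sum d\,x_d\equiv\sum\frac Nd\,x_d\equiv0\ (8).\tag{2}$$

For $p\mid N_1$, define a lattice $L_p$ with two linear forms $(\delta,u)$.

- If $p\in O$, let $L_p=R_pe$, with values $(1,0)$ on $e$ and $(1,1)$ on $w_pe$.
- If $p\in P$, let $L_p=\mathbb Z_2e\oplus R_ph$ with $w_pe=e$. The values are $(1,0)$ on $e$, and $(0,1)$ on both $h$ and $w_ph$.

This is the *rational model*. In the *complex model* we add to each $L_p$ with $p\in P$ a summand $\mathbb Z_2z$, with $w_pz=-z$ and values $(0,\frac{p+1}2)$.

On $D=\bigotimes_{p\mid N_1}L_p$ define
$$\delta=\bigotimes_p\delta,\qquad\pi_p=u\otimes\bigotimes_{q\ne p}\delta\pmod2,\qquad\alpha=\bigotimes_p\bigl(\delta+(p-1)u\bigr)\pmod8 .$$
Let $K(D)$ be the $W$-stable lattice of all $\sum_ie_i\otimes x_i\in E_{2^n}\otimes D$ satisfying
$$\sum\delta(x_i)=0,\qquad\sum i\,\delta(x_i)\equiv0\ (2),\qquad\sum\pi_p(x_i)=0\ \text{ for }p\mid N_1,\tag{3}$$
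$$\sum2^i\alpha(x_i)=\sum2^{n-i}\alpha(x_i)=0.\tag{4}$$

**Proposition 2.** *In the rational model, $S(K(D))-S(E_{2^n}\otimes D)\approx\Delta_N$. In the complex model this difference is $\approx\Delta_N+\Theta_N$.*

*Proof of Theorem A from Proposition 2.* For $p^a\|N_1$ put $b=\lfloor a/2\rfloor$. On $E_{p^a}$ set $\delta(e_i)=1$, and let $u(e_i)\in\{0,1\}$ be the parity of $i-b$. Modulo $8$,
$$p^i\equiv p^b\bigl(1+(p-1)u(e_i)\bigr),\qquad p^{a-i}\equiv p^ap^i .$$
So (2) is the system (3), (4) with $E_{N_1}$ in place of $D$.

Take $e=e_b$, and for even $a$ take $h=e_{b+1}-e_b$. Then $E_{p^a}$ is the direct sum of $L_p$ and the $R_p$-module generated by the $e_i-e_{i-2}$ with $i\ge b+2$. Both forms vanish on the latter. Hence
$$E_N=(E_{2^n}\otimes D)\oplus E',\qquad U_N^{\mathbb Q}=K(D)\oplus E'$$
for some $W$-lattice $E'$. Therefore $S(U_N^{\mathbb Q})\approx S(E_N)+\Delta_N$. ∎

## 4. Proof of Proposition 2

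We treat both models together, setting $c=c_3=c_5=0$ in the rational one.

### 4.1. Reduction to blocks

Call a direct summand of $D$ *null* if $\delta$, $\alpha$ and all $\pi_p$ vanish on it. Discarding a null summand does not change the difference we want.

Write $e$ for the tensor product of all the local vectors $e$. Write $h_p$ or $z_p$ for the tensor obtained from it by replacing the $p$-th factor by $h$ or $z$.

A tensor summand with two or more factors of type $h$ or $z$ is null, unless it has exactly two such factors and both are of type $h$. In that case, if they are at $p$ and $p'$, subtract $(p'-1)h_p$ from its generator. The new generator spans an isomorphic summand that is null. In the complex model, for $p\equiv1\pmod4$, replacing $h_p$ by $h_p-z_p$ likewise gives a null summand.

What remains is $C=R_Oe\oplus(\text{blocks})$, with blocks as in the table below. Let $\theta$ be the ring homomorphism to $\mathbb Z/8$ with $w_q\mapsto q$ for $q\in O$ and $w_p\mapsto1$ for $p\in P$. On $R_Oe$ we have $\delta=\epsilon$, $\pi_q=\partial_q$ for $q\in O$, and $\alpha=\theta$. On $y$ times a block generator the values are:

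| block | occurs for $p\in P$ | $\pi_p$ | $\alpha$ |
|---|---|---|---|
| $R_O[w_p]h_p$ | in the rational model; in the complex model if $p\equiv3\ (4)$ | $\epsilon(y)$ | $(p-1)\theta(y)$ |
| $R_Oz_p$ | in the complex model | $\frac{p+1}2\epsilon(y)$ | $\frac{p^2-1}2\theta(y)$ |

All other values are zero.

Put $R=R_M$. Extend scalars from $R_O$ to $R$, and let $Y'$ be the sublattice of the sum of the blocks on which all $\pi_p$ vanish. In $Y'$, each $h$-block and each $z$-block with $p\equiv1\pmod4$ is replaced by its maximal ideal. By (1), $Q(Y')$ is killed by $2^s$, and passing to $Y'$ changes $S$, up to $\approx$, by
$$\Xi=|P|(t^s-t^{s+1})+c\,t^{s-1}(1-t)^2.\tag{5}$$

### 4.2. The case $n\ge2$

Put
$$\vartheta_i=5e_{i+1}-2e_i-2e_{i+2}\quad(0\le i\le n-2),\qquad g=e_0-e_1 .$$
The $\vartheta_i$ are the exponent vectors of rescalings of Jacobi's theta function. Reduction modulo $2$ shows that the $\vartheta_i$, $g$ and $w_2g$ form a basis. Also $w_2\vartheta_i=\vartheta_{n-2-i}$, so $E_{2^n}\cong E_{2^{n-2}}\oplus R_2$.

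For an element $\sum\vartheta_i\otimes x_i+g\otimes y+w_2g\otimes y'$, condition (4) reads
$$\alpha(y)=2^{n-1}\alpha(y'),\qquad\alpha(y')=2^{n-1}\alpha(y).$$
This means $\alpha(y)=\alpha(y')=0$. Since $\alpha\equiv\delta\pmod2$, the vectors $y,y'$ then drop out of (3). Hence
$$K(C)=K'\oplus(R_2\otimes\ker\alpha),\tag{6}$$
where $K'\subseteq E_{2^{n-2}}\otimes C$ is defined by (3) alone.

**The summand $K'$.** Decompose $E_{2^{n-2}}$ with respect to $\delta$ and $u$, as in the proof of Theorem A. The conditions (3) then involve separate summands. They replace $Re$ by $I^2e$ and the blocks by $Y'$. If $\iota=1$, they also replace a summand $R[w_2]h_2$ by its maximal ideal. By (1), the total change in $S$ is
$$\approx\Sigma_s+\Xi+\iota(t^s-t^{s+1}).\tag{7}$$

**The lattice $\ker\alpha\subseteq C$.** Replacing $h_p$ by $h_p-(p-1)e$ splits off the $h$-blocks unchanged. Let $\mathfrak a=\ker\theta\subseteq R_O$. We claim that
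$$S(\mathfrak a)=S(R_O)+\kappa'\bigl(t^{\max(r-3,0)}-t^r\bigr).\tag{8}$$

Lift $\theta$ to the linear form $\tilde\theta$ sending $\prod_{q\mid d}w_q$ to $d$. Then $\tilde\theta(v_\chi)=\prod_{q\in O}(1+\chi(w_q)q)$. This has valuation $r$ for exactly one $\chi$, and larger valuation for the others.

If $\kappa'=1$, it follows that $\theta$ is nonzero on at most one $v_\chi$. So $\mathfrak a^\circ=\mathfrak a\cap R_O^\circ$, and $Q(\mathfrak a)\cong Q(\mathfrak a+R_O^\circ)$. Since $\mathfrak a+R_O^\circ=\tilde\theta^{-1}(2^{\min(r,3)}\mathbb Z_2)$, Lemma 1(a) gives (8).

If $\kappa'=0$, the two valuations are $1$ and $2$. Then $\mathfrak a$ and $\mathfrak a^\circ$ have indices $8$ and $16$ in $R_O$. So $S(\mathfrak a)=1+t$, which proves (8).

It remains to include the $z$-blocks. If $r\ge1$, then $4R_O^\circ\subseteq\mathfrak a^\circ$. Lemma 1(b) with $\beta(yz_p)=\frac{p^2-1}2ye$ shows that they cause no further change.

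If $r=0$, the vectors $e$ and $z_p$ have distinct characters. We have $\alpha(e)=1$, while $\alpha(z_p)$ is $4$ for $p\equiv\pm3\pmod8$ and $0$ otherwise. So the kernel of $\alpha$ on their span has $Q\cong(\mathbb Z/2)^{c_3+c_5}$. The further change is $(c_3+c_5)(t-1)$.

Multiplying the changes for $\ker\alpha$ by $S(R_2)=1+t$ and adding (7) proves the proposition for $n\ge2$.

### 4.3. The case $n\le1$

Here $E_{2^n}\otimes R_O=R$, and (3) cuts out $I^2e\oplus Y'$. For $n=1$, condition (4) is equivalent to $\alpha(x_0)=\alpha(x_1)=0$. In that case extend $\theta$ to a homomorphism $R\to(\mathbb Z/8)[w_2]$ fixing $w_2$.

Define $\lambda:Y'\to R$ by
$$\lambda(yh_p)=\tfrac{p-1}2\,y|_{w_p=1},\qquad\lambda(yz_p)=\tfrac{p^2-1}4\,y .$$
Then $\lambda(Y')\subseteq\mathfrak m$ and $\lambda(Y'^\circ)\subseteq2R^\circ$. Moreover
$$K:=K(C)=\{xe+y:\ x\in I^2,\ y\in Y',\ \theta(x)+2\theta(\lambda(y))=0\}.\tag{9}$$
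By (2) at level $M$, the lattice $K_0=K\cap I^2e$ is isomorphic to $U_M$. If $r\ge1$, every $\theta(v_\chi)$ is divisible by $2$, so
$$4I^\circ e\subseteq K_0^\circ.\tag{10}$$
In view of (5), we must compute $S(K)-[Q_M]-S(Y')$.

**(i) Some $q\in O$ is $3\bmod4$.** Put $\beta(y)=\frac2{q-1}(w_q-1)\lambda(y)e$. It lies in $I\mathfrak me=I^2e$, and $y-\beta(y)\in K$. Also $\beta(Y'^\circ)\subseteq4I^\circ e$. By (10) and Lemma 1(b), $S(K)=S(K_0)+S(Y')$, as required.

In the remaining cases every prime of $O$ is $1\bmod4$. Put
$$\xi=\tfrac12\epsilon\circ\lambda,\qquad Y=\{y\in Y':\xi(y)\text{ is even}\}.$$
The form $\xi$ takes an odd value exactly when some $p\in P$ is $3\bmod4$, and then $\xi(2h_p)$ is odd. It is divisible by $2^s$ on $Y'^\circ$.

Setting $w_2=1$ in the equation in (9) gives $4\xi(y)\equiv0\pmod8$. So $K\subseteq I^2e\oplus Y$. Conversely, for $y\in Y$ put
$$\beta(y)=2\,\partial_2(\lambda(y))\,(w_2-1)e\ \text{ if }n=1,\qquad\beta(y)=0\ \text{ if }n=0.$$
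Then $y-\beta(y)\in K$.

**(ii) $r\ge1$.** For $n=1$ we have $\beta(Y^\circ)\subseteq2^{s+1}(w_2-1)\mathbb Z_2e\subseteq4I^\circ e$. So for either value of $n$, Lemma 1(b) gives $S(K)=S(K_0)+S(Y)$. Lemma 1(a) gives $S(Y)=S(Y')+\kappa(t^{s-1}-t^s)$, as required.

**(iii) $M=1$.** Now $K=Y$. The lattice $Y'$ has a basis of eigenvectors: the $(1\pm w_p)h_p$, together with $z_p$ or $2z_p$. The form $\xi$ is odd exactly on the following members of this basis:

- the vectors $(1+w_p)h_p$ with $p\equiv3\pmod4$, which have trivial character;
- the vectors $z_p$ with $p\equiv3\pmod8$, which have distinct nontrivial characters.

If vectors of the second kind occur, so do vectors of the first kind. Hence $Q(Y)\cong(\mathbb Z/2)^{c_3}$, as required.

**(iv) $M=2$.** Now $I^2e$ is a single eigenline, with character $\chi_2$ say. So $K_0\subseteq K^\circ$ and $Q(K)=Y/Y''$, where $Y''$ is the projection of $K^\circ$ to $Y$.

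The $\chi_2$-part of $Y''$ is all of $Y'^{\chi_2}$. For $\chi\ne\chi_2$, its $\chi$-part is the kernel of $2\theta\lambda$ on $Y'^\chi$. A basis of $Y'^\circ$ is given by the $(1\pm w_2)(1\pm w_p)h_p$ and the $(1\pm w_2)z_p$. In this basis $Y''$ is defined by two kinds of conditions:

- for $p\equiv\pm3\pmod8$, the coefficients of both $(1\pm w_2)z_p$ are even;
- the sum of the coefficients of $(1+w_2)(1+w_p)h_p$ over $p\equiv3\pmod4$ is even.

Compare $Y'/Y''$ with $Q(Y')$. A $z$-block with $p\equiv5\pmod 8$ contributes $\mathfrak m/2\mathfrak m\cong(\mathbb Z/2)^2$ instead of $0$. One with $p\equiv3\pmod 8$ contributes $R/2\mathfrak m\cong\mathbb Z/4\oplus\mathbb Z/2$ instead of $\mathbb Z/2$. These changes add up to $c_3t^2+2c_5t$. If no $p\in P$ is $3\bmod4$, then $Y=Y'$ and we are done.

Otherwise, let $y\in Y'$ lie in the sum of the $h$-blocks. Then $2y\in Y'^\circ$, and the second condition shows that $2y\in Y''$ if and only if $\xi(y)$ is even. So in the contribution of the $h$-blocks one factor $\mathbb Z/2$ becomes $\mathbb Z/4$.

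These descriptions also show that $Y'/Y''$ is killed by $4$ and that $\xi\bmod2$ vanishes on its $2$-torsion. Passing to the index-two subgroup $Y/Y''$ therefore turns one $\mathbb Z/4$ back into $\mathbb Z/2$. The net change is again $c_3t^2+2c_5t$. This proves Proposition 2. ∎

## 5. All modular units: proof of Theorem B

Assume $(*)$, so $n\le3$.

### 5.1. The Siegel distribution

We use an integral form of the Siegel distribution. The distribution is due to Kubert and Lang [KL]; see [CW, §10.2] for the adelic formulation. We identify sets with their indicator functions and write $\mathbf e(x)=e^{2\pi ix}$.

Let $\phi:\mathbb Q^2\to\mathbb Z$ be even, supported on a lattice, and periodic under a lattice. Choose a period $(0,l)$ with $l>0$, and put
$$f_\phi(\tau)=\mathbf e(\rho\tau)\prod_{x>0}\ \prod_{y\bmod l}\Bigl(1-\mathbf e\bigl(\tfrac{x\tau+y}l\bigr)\Bigr)^{\phi(x,y)} .$$
The double product is independent of $l$ and unchanged by dilating $\mathbb Q^2$.

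After a dilation, $\phi$ is an integer combination of sets $\pm v+\mathbb Z^2$. For suitable $\rho$, such a set gives, up to a constant, $\eta$ if $v\in\mathbb Z^2$, a Weber function $g_v^{1/2}$ if $v$ has order two, and the Siegel function $g_v$ otherwise. We take the resulting $\rho$. It is the only value making a power of $f_\phi$ modular.

We need two properties.

- For $\gamma\in GL_2^+(\mathbb Q)$, the transform $f_\phi|\gamma$ in weight $\phi(0)/2$ is a constant times $f_{\phi\gamma}$, where $(\phi\gamma)(v)=\phi(v\gamma^{-1})$. For upper triangular $\gamma$ this is visible in the product. For $\gamma\in SL_2(\mathbb Z)$ it is the transformation law of $\eta$ and $g_v$. These matrices generate $GL_2^+(\mathbb Q)$.
- If $\phi(0)=0$, then $f_\phi$ is a modular function for a congruence subgroup, because Siegel functions [KL, Chapters 2–3] and Weber functions are.

For $p^a\|N$ put
$$\Gamma_p=\{\gamma\in SL_2(\mathbb Z_p):\gamma_{21}\equiv0\bmod p^a\},\qquad\mathcal L_i=p^i\mathbb Z_p\times\mathbb Z_p\quad(0\le i\le a).$$
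For odd $p\mid N$, let $\mathcal S_p$ be the group of $\Gamma_p$-invariant, locally constant, compactly supported integer-valued functions on $\mathbb Q_p^2$. For $p=2\mid N$, let $\mathcal S_2$ be spanned by the dilates of the $\mathcal L_i$. At primes not dividing $N$ we use $\Gamma_p=SL_2(\mathbb Z_p)$ and the function $\mathbb Z_p^2$.

Let $A_N$ be the group of the $f_\phi$ modulo constants, with $\phi\in\bigotimes_p\mathcal S_p$. It contains $E_N$, since $d\mathbb Z\times\mathbb Z$ gives $\eta(d\tau)$.

**The group $A_N$ contains $U_N$.** For a proper divisor $m$ of $N$, let $\ell$ be the largest integer with $\ell^2\mid N/m$. By [GYYY, Theorem 1.8], every unit is a constant times a product of integer powers of functions $F_{m,j}$. Up to a constant and a factor $\mathbf e(\rho\tau)$, these are
$$\prod_{x\ge1,\ \gcd(x,N/m)=1}\bigl(1-\mathbf e(mx\tau+j\bar x/\ell)\bigr),\qquad x\bar x\equiv1\pmod\ell .$$
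This is $f_\phi$ for the set
$$\phi=\{(mx,y/\ell):x,y\in\mathbb Z,\ \gcd(x,N/m)=1,\ xy\equiv j\bmod\ell\},$$
which is a product of $\Gamma_p$-invariant local sets.

Since $n\le3$, the factor at $2$ is $\mathcal L_n$, or $\mathcal L_i\setminus\mathcal L_{i+1}$, or $2^i\mathbb Z_2^\times\times(\frac12+\mathbb Z_2)$ with $i\le n-2$. The last set is the dilate by $\frac12$ of $\mathcal L_{i+1}\setminus\mathcal L_{i+2}$, minus $\mathcal L_i\setminus\mathcal L_{i+1}$. So $U_N\subseteq A_N$. We now tensor these groups with $\mathbb Z_2$.

### 5.2. A basis and the action of $W$

Put $b=\lfloor a/2\rfloor$ and $\omega=p^{-b}\left(\begin{smallmatrix}0&-1\\p^a&0\end{smallmatrix}\right)$. Write $\phi[p]$ for the image of $\phi$ under the scalar matrix $p$. For a local unit $d$, write $\langle d\rangle$ for the action of $\operatorname{diag}(1,d)$. On $\mathcal S_p$ it commutes with $\omega$.

An Atkin–Lehner matrix for $w_p$ lies in $\Gamma_p\,p^b\omega$ at $p$, and in $\Gamma_q\operatorname{diag}(1,p^a)$ at $q\ne p$. The scalar $p$ acts at $q\neq p$ as $\langle p^2\rangle$. So, if $\phi'$ denotes the factors away from $p$, the following hold in $A_N$:
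$$\phi_p[p]\otimes\langle p^2\rangle\phi'=\phi_p\otimes\phi',\qquad w_p(\phi_p\otimes\phi')=\phi_p\omega\otimes\langle p^{a-2b}\rangle\phi'.\tag{11}$$

Let $p$ be odd. Put $e=\mathcal L_b$ and
$$X_j=\{(p^bx,y):x\in\mathbb Z_p^\times,\ y\in\mathbb Z_p,\ xy\equiv j\bmod p^b\}\qquad(j\in\mathbb Z/p^b).$$
Each $X_j$ is $\Gamma_p$-stable. It is a single orbit, since a diagonal matrix makes $x=1$ and an upper unipotent matrix then changes $y$ by any multiple of $p^b$. All $X_j$ have the same volume, and $\langle d\rangle X_j=X_{dj}$.

*If $p\in O$*, then $e\omega=\mathcal L_{b+1}$ and $\omega^2=-p$. The nonzero orbits are the $X_j\omega^i$ with $i\in\mathbb Z$, and $\sum_jX_j=e-e\omega$. Let $V_p$ be spanned by the $X_j-X_0$, and put $B_p=\mathbb Z_2e\oplus V_p$. As $p^b$ is a 2-adic unit, $\mathcal S_p=\sum_iB_p\omega^i$.

*If $p\in P$*, then $e\omega=e$ and $\omega^2=-1$. The orbits of primitive vectors of $\mathcal L_b$ are the $X_j$ and $X_j\omega$. The only coincidences are $X_j\omega=X_{-j}$ for units $j$. So there are $p^b+p^{b-1}$ such orbits, all of the same volume, and their sum is $e-e[p]$. Let $B_p$ be spanned by $e$ and all these orbits except $X_0\omega$. Then $\mathcal S_p=\sum_iB_p[p^i]$.

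In both cases $B_p$ is stable under every $\langle d\rangle$. Put $B=\bigotimes_{p\mid N_1}B_p$. By (11), the map
$$E_{2^n}\otimes R_O\otimes B\longrightarrow A_N,\qquad e_i\otimes w\otimes\phi\longmapsto w(\mathcal L_i\otimes\langle2^i\rangle\phi)\tag{12}$$
is surjective. The rank of its source is
$$(n+1)\prod_{p\in O}2p^b\prod_{p\in P}(p^b+p^{b-1}),$$
which is the number of cusps of $X_0(N)$. The target contains $U_N$ and $\eta$, so by the Manin–Drinfeld theorem it has at least that rank. Hence (12) is an isomorphism.

The matrix $\left(\begin{smallmatrix}0&-1\\2^n&0\end{smallmatrix}\right)$ sends $\mathcal L_i$ to $\mathcal L_{n-i}[2^i]$. So by (11), $w_2$ acts on the source of (12) by $e_i\mapsto e_{n-i}$. The $w_q$ with $q\in O$ act on $R_O$, and the $w_p$ with $p\in P$ act on $B$.

To describe the last action, let $p\in P$. By $(*)$, $G_p$ has odd order. We can therefore choose a $G_p$-stable set $J\subset\mathbb Z/p^b$ containing $1$, all nonunits, and exactly one of each pair $\pm j$ of units. Put
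$$h=-\frac{p^b}{|G_p|}\sum_{j\in G_p}X_j,\qquad z=-p\sum_{j\in J}X_j .$$
Let $V_p$ be spanned by the $X_j-X_{j'}$ and $(X_j-X_{j'})\omega$ with $j,j'\in J\setminus\{0\}$. Then
$$B_p=\operatorname{span}(e,h,h\omega,z)\oplus V_p .$$
The group $G_p$ fixes the first summand pointwise and preserves $V_p$.

By (11), $w_p$ acts through $\omega$ on the $p$-th factor when that factor is $e$, $h$, $h\omega$ or an element of $V_p$. In the remaining case,
$$w_p(z\otimes\phi')=-z\otimes\phi'-p\,e\otimes(1-\sigma_p^{-1})\phi',\qquad\sigma_p=\langle p^2\rangle.\tag{13}$$

### 5.3. Which elements are units

Call a combination of the $X_j$ (and, for $p\in P$, the $X_j\omega$) *balanced* if its coefficients sum to zero.

**Lemma 3.** *If $p$ is odd and $\phi_p$ is balanced, then $\phi_p\otimes\phi'\in U_N$ for every $\phi'$.*

*Proof.* We may assume that $\phi'$ is integer-valued and that $\phi_p=X-X'$ is a difference of two of these orbits. Let $f$ be the corresponding function. Since we work over $\mathbb Z_2$, it suffices to show that some $f^{p^i}$ is $\Gamma_0(N)$-invariant.

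For a primitive $v\in\mathcal L_b/p^a\mathcal L_b$, let $f_v$ be the function attached to $(\pm v+p^a\mathcal L_b)\otimes\phi'$. It has weight zero. Up to a constant, $f$ is a quotient of two products of equally many $f_v$.

Put $\Gamma'=\prod_{q\ne p}\Gamma_q$. By strong approximation, $SL(\mathcal L_b)\times\Gamma'$ acts on modular functions of congruence level, extending the action of its rational points. The first factor permutes the lines $\mathbb Cf_v$ transitively. The group $\Gamma'$ and the element $-1\in SL(\mathcal L_b)$ preserve each line and commute with the first factor. So each of these elements acts on all $f_v$ by the same scalar. In particular $\Gamma'$ fixes $f$.

Let $g=\operatorname{diag}(\zeta,\zeta^{-1})\in\Gamma_p$, where $\zeta$ has order $p-1$. Every cycle of $g$ on the pairs $\pm v$ has length $(p-1)/2$. Thus $g$ multiplies the product of the $f_v$ over a cycle by the scalar through which $g^{(p-1)/2}=-1$ acts. The orbits $X$ and $X'$ contain equally many cycles, so $g$ fixes $f$.

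Finally, $\Gamma_p$ acts on $f$ by a character and is generated by $g$ and a pro-$p$ group. So this character has $p$-power order. ∎

Let $A'\subseteq A_N$ be spanned, under (12), by the tensors with some factor in a $V_p$. It is $W$-stable, and $A'\subseteq U_N$ by Lemma 3. On the tensors with all odd factors among $e,h,h\omega,z$, the last term of (13) vanishes. Thus
$$A_N=(E_{2^n}\otimes D)\oplus A'$$
as $W$-lattices, where $D$ is the complex model.

For $p\in P$ we have $\mathcal L_{b+1}-\mathcal L_b=-\sum_jX_j$ and $|J|=p^{b-1}(p+1)/2$. So, modulo balanced functions,
$$h\equiv h\omega\equiv\mathcal L_{b+1}-\mathcal L_b,\qquad z\equiv\tfrac{p+1}2(\mathcal L_{b+1}-\mathcal L_b).$$
By Lemma 3, these substitutions do not affect membership in $U_N$. They turn an element of $E_{2^n}\otimes D$ into an eta quotient with the same values of the forms in (3) and (4). By (2), it follows that $U_N=K(D)\oplus A'$. Proposition 2 now gives
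$$[Q_N]\approx S(A_N)+\Delta_N+\Theta_N .$$

### 5.4. Computation of $S(A_N)$

By (12), $S(A_N)=\Pi_n(1+t)^rS(B)$.

For $q^a\|N_1$, consider the permutation representation of $\mathbb Z_q^\times$ on $\bigsqcup_{i=0}^a(\mathbb Z/q^{\min(i,a-i)})^\times$. Over $\mathbb Q_2$ it is isomorphic to $B_q$ if $q\in P$, and to two copies of $B_q$ if $q\in O$. Hence the common invariants of the $\sigma_p$, $p\in T$, on $\bigotimes_{q\notin T}B_q$ have rank $\nu'_T=2^{-r}\nu_T$. The equality $S(A_N)=\Phi_N$ therefore amounts to
$$S(B)=\sum_{T\subseteq P}\nu'_T(1-t)^{|T|}\Bigl(\frac{1+t}2\Bigr)^{|P|-|T|}.\tag{14}$$
This is clear if $P$ is empty.

*Suppose $P=\{p\}$.* Put $V=\bigotimes_{q\in O}B_q$. Then $B$ is the sum of a free $R_p$-module and $L=\operatorname{span}(e,z)\otimes V$. An element $x\in L$ lies in $L^\circ$ exactly when $(1+w_p)x\in2L$. By (13), $Q(L)$ is isomorphic to the image of $1-\sigma_p$ on $V/2V$.

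The operator $\sigma_p$ permutes a basis of $V$ with $\nu'_P$ orbits. So this image has dimension $\operatorname{rk}V-\nu'_P$. Thus $S(L)=(\operatorname{rk}V)(1+t)+\nu'_P(1-t)$, which gives (14).

*Suppose $G=\prod_qG_q$ has odd order.* Its action on $B$ commutes with the $w_p$, and each $\sigma_p$ is an element of $G$. Extend scalars to an unramified extension of $\mathbb Z_2$ containing the character values of $G$. This preserves elementary divisors.

For a character $\psi=(\psi_q)$ of $G$, the $\psi$-component of $B$ is $\bigotimes_qB_q^{\psi_q}$. On it $\sigma_p$ is a scalar, so by (13) $w_p$ acts on the $p$-th factor alone.

If $\psi_p\ne1$, that factor lies in $V_p$ and is free over the group ring of $w_p$. If $\psi_p=1$, it is the sum of a free module and $\operatorname{span}(e,z)$. The latter is also free when $\psi(\sigma_p)\ne1$, because $1-\psi(\sigma_p)^{-1}$ is then a unit. When $\psi(\sigma_p)=1$, it is a sum of two eigenlines.

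So the $p$-th factor has $S$ equal to its rank times $\frac{1+t}2$, plus an extra term $1-t$ exactly when $\psi_p=1$ and $\psi(\sigma_p)=1$. Multiply over all factors and sum over $\psi$. The extra terms at all $p\in T$ occur for the characters of $\prod_{q\notin T}G_q$ that are trivial on every $\sigma_p$ with $p\in T$. The corresponding components of $\bigotimes_{q\notin T}B_q$ have total rank $\nu'_T$. This proves (14) and Theorem B. ∎

## 6. The exponent: proof of Theorem C

We have $Q_N^{\mathbb Q}\subseteq Q_N$ and $2^kQ_N=0$. So the exponent is $2^k$ whenever the coefficient of $t^k$ in Theorem A is positive. Put $\mu=\prod_{p^a\|N_1}\lceil a/2\rceil$.

**The case $4\nmid N$.** By Raghava's theorem, $[Q_M]$ has no term of degree $\ge s$. So the coefficient of $t^k$ is $\mu-1$ if $|P|\le1$, and $\mu$ otherwise. As $N$ is not squarefree, it vanishes only for $N=p^2M$ with $p\nmid M$ an odd prime.

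For such $N$ with $s\ge1$, the coefficient of $t^{k-1}=t^s$ is $s+2-\kappa>0$. So the exponent is at least $2^{k-1}$. Moreover Theorem B applies, with
$$\Phi_N=(1+t)^s\Bigl(\frac{p+3}2+\frac{p-1}2\,t\Bigr).$$
The coefficient of $t^k$ in $[Q_N]$ is $\frac{p-3}2+c$, increased by $c_3$ if $r=0$. It vanishes exactly when $p=3$ and $r\ge1$. This is exception 2.

**The case $4\mid N$.** The coefficient of $t^k$ in Theorem A is $\lceil n/2\rceil\mu-d_1-d_2$, with $d_1,d_2\in\{0,1\}$. Here:

- $d_1=1$ exactly when $n\ge3$ and $k-s\le1$;
- $d_2=1$ exactly when $P=\emptyset$, $r\ge1$ and $\kappa'=1$.

The coefficient vanishes exactly for $N=4m,8m,16m$ with $m$ as in exception 1. At those levels, (6) and (8) show that $Q_N^{\mathbb Q}$ has exponent $2^r=2^{k-1}$. For $N=4m$ and $8m$ all cusps are rational, so $Q_N=Q_N^{\mathbb Q}$.

It remains to show that $Q_{16m}$ has exponent $2^k$. The eta quotient
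$$g(\tau)=\frac{\eta(\tau)^2\,\eta(2\tau)^3\,\eta(8\tau)^3\,\eta(16\tau)^2}{\eta(4\tau)^{10}}$$
has weight $0$. Both of its Newman–Ligozat sums equal $24$, and its parity sum is $0$. So it is a unit on $X_0(16)$, and its divisor is $w_2$-invariant.

The involution $w_2$ acts freely on the six cusps of $X_0(16)$, by $0\leftrightarrow\infty$, $\frac12\leftrightarrow\frac18$ and $\frac14\leftrightarrow\frac34$. Hence $\operatorname{div}g=Z+w_2Z$ for a cuspidal divisor $Z$ of degree $0$. As $X_0(16)$ has genus zero, $Z=\operatorname{div}f$ for a unit $f$.

View $f$ as an element of $U_{16m}$. The sum $\sum_{w\in W}wf$ is the class of $\prod_{d\mid m}g(d\tau)$. If $2^{k-1}f$ lay in $U_{16m}^\circ$, its invariant component $\frac12\sum_wwf$ would lie in $U_{16m}$. By saturation it would lie in $U_{16m}^{\mathbb Q}\subseteq E_{16m}$. But its exponent at $\eta(2\tau)$ is $3/2$. So $f$ has order $2^k$ in $Q_{16m}$. ∎
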